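# A short proof of the sharp bound for decomposing graphs into edges and triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumenthal, Lidický, Pehova, Pfender, Pikhurko and Volec determined, for large $n$, the $n$-vertex graphs that are most expensive to decompose into edges and triangles, when an edge costs 2 and a triangle costs 3. We give a short, computer-free proof of their theorem, including the extremal graphs and the extension to an arbitrary triangle cost. It uses no flag algebras, symmetrization or removal lemma, and needs no analysis of nearly bipartite graphs.

## 1. Introduction

Let $\pi(G)$ be the least cost of a partition of $E(G)$ into single edges, of cost 2, and triangles, of cost 3. Write $T_n=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, so that $\pi(T_n)=\lfloor n^2/2\rfloor$.

**Theorem 1.** *Let $n$ be sufficiently large. Every $n$-vertex graph $G$ other than $K_n$ and $T_n$ satisfies $\pi(G)<\lfloor n^2/2\rfloor$. The maximum of $\pi$ over $n$-vertex graphs, and the graphs attaining it, are as follows.*

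| $n \bmod 6$ | maximum | extremal graphs |
|---|---|---|
| $0,2$ | $n^2/2$ | $K_n$ and $T_n$ |
| $1,3,5$ | $(n^2-1)/2$ | $T_n$ |
| $4$ | $n^2/2+1$ | $K_n$ |

The table is the main theorem of Blumenthal et al. [4]. The strict inequality says slightly more when $n\equiv4\pmod 6$. Section 5 derives their result for other triangle costs.

### Previous work

Győri and Tuza [8] proved $\pi(G)\le 9n^2/16$. Král', Lidický, Martins and Pehova [11] proved $\pi(G)\le(1/2+o(1))n^2$ by a flag algebra computation on seven-vertex graphs.

The proof of the exact result in [4] starts from that computer certificate. It applies the induced removal lemma and Erdős–Simonovits stability to show that an extremal graph is close to $T_n$ or $K_n$. It treats the first case by a theorem of Győri [7], and the second by a detailed case analysis.

Balogh and Wigal [2] later proved the asymptotic bound without a computer, for cliques of every size. They symmetrize and then optimize over complete multipartite graphs. He and Ma [10] refined their fractional inequality, and Bai, He, Ma and Yan [1] sharpened Győri's theorem. These results do not give Theorem 1, and I know of no proof of the exact result other than [4].

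### What is new

The contribution is the proof, which has two main steps.

1. **Minimum degree at least $3n/5$.** A greedy argument on the dual linear program (Lemma 2) gives the fractional bound, with enough to spare to force a counterexample to be almost complete. This replaces the flag algebra certificate or symmetrization, the removal lemma and Erdős–Simonovits stability.
2. **Minimum degree below $3n/5$.** Deleting one vertex and a matching gives a smaller counterexample (Lemma 6). This replaces Győri's theorem.

Almost complete graphs are handled by the strategy of [4], rearranged to remove most of its case analysis. The passage to fractional packings follows [11]. Lemma 2 is modelled on the textbook inductive proof of Mantel's theorem. Deleting a vertex together with a matching in its neighbourhood goes back to Erdős, Goodman and Pósa [6].

### Tools

Let $\nu(G)$ be the maximum number of edge-disjoint triangles in $G$. Let $\nu^*(G)$ be the maximum total weight of a nonnegative weighting of the triangles in which each edge receives weight at most 1.

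Besides linear programming duality and the theorems of Mantel and Dirac, we use two general results. Both are also used in [4], and as there, we obtain no practical bound on how large $n$ must be.

**Theorem A** (Haxell and Rödl [9]). *For every $\varepsilon>0$ and all sufficiently large $n$, every $n$-vertex graph satisfies $\nu^*(G)-\nu(G)\le\varepsilon n^2$.*

**Theorem B** (Barber, Kühn, Lo and Osthus [3], with Dross [5]). *Let $n$ be sufficiently large. If an $n$-vertex graph has minimum degree at least $0.95n$, all degrees even, and a number of edges divisible by 3, then its edges can be partitioned into triangles.*

### Notation

For an $n$-vertex graph $G$ with $e$ edges and minimum degree $\delta$, let

- $h=\binom n2-e$ be the number of non-edges;
- $t$ be the number of vertices of odd degree;
- $\lambda=e-3\nu$ be the number of edges left uncovered by a maximum triangle packing.

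Then
$$\pi=2e-3\nu=\binom n2-h+\lambda. \tag{1}$$

Call $G$ **bad** if $G\notin\{K_n,T_n\}$ and $\pi(G)\ge\lfloor n^2/2\rfloor$. By (1), this inequality is equivalent to
$$\lambda\ge h+\lfloor n/2\rfloor. \tag{2}$$

To **peel** a vertex $v$, choose a maximum matching $M$ in $G[N(v)]$, and delete $v$ and the edges of $M$. The deleted edges form $|M|$ triangles and $d(v)-2|M|$ **loose** edges at $v$. The other ends of the loose edges form an independent set in $G$.

## 2. The fractional bound

**Lemma 2.** *If $\delta\ge3n/5$, then $e-3\nu^*\le 0.99\,h+n/2$.*

*Proof.* By duality there is a function $w:E(G)\to[0,\infty)$ of total $\nu^*$ whose sum on every triangle is at least 1. Give the edges the weights $f=1-3w$. Every edge has weight at most 1, every triangle has weight at most 0, and the total weight is $e-3\nu^*$.

As long as an edge of positive weight remains, choose a heaviest edge and delete both its ends. Let the chosen edges have weights $1\ge a_1\ge\dots\ge a_s>0$, where $s\le n/2$.

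Let $uv$ be the $i$th chosen edge. Among the other vertices still present, suppose that $b_i$ are adjacent to exactly one of $u,v$, and $c_i$ are adjacent to both. A vertex of the first kind sends weight at most $a_i$ to $\{u,v\}$. A vertex of the second kind forms a triangle with $uv$, so it sends weight at most $-a_i$. Thus step $i$ deletes weight at most $a_i(1+b_i-c_i)$. No positive edge remains at the end, so
$$e-3\nu^*\le \frac n2+\sum_i a_ib_i-\sum_i a_ic_i. \tag{3}$$
Step $i$ also deletes at least $b_i$ non-edges, so $\sum a_ib_i\le h$.

Any two vertices of $G$ have at least $n/5$ common neighbours. Hence $c_i\ge n/5-2(i-1)\ge n/10$ for $i\le\lceil s/10\rceil$. Since the $a_i$ are nonincreasing and $b_i\le n$,
$$\sum_i a_ic_i\ \ge\ \frac n{10}\sum_{i\le\lceil s/10\rceil}a_i\ \ge\ \frac n{100}\sum_i a_i\ \ge\ \frac1{100}\sum_i a_ib_i .$$
Substituting in (3) proves the lemma. ∎

*Remark.* Only the last paragraph uses the degree condition. For every graph, (3) gives $e-3\nu^*\le h+n/2$, that is, $\nu^*\ge\frac23(e-n^2/4)$. This is the triangle case of the inequality of [2]. With Theorem A, it already gives the theorem of [11].

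## 3. Large minimum degree

**Lemma 3.** *Let $n$ be large and $\delta\ge0.96n$. Let $S$ be the set of vertices of odd degree, and suppose that a maximum matching of $G[S]$ misses $2q$ vertices of $S$. Then $\lambda\le t/2+q+2$ if $t>0$, and $\lambda\le5$ if $t=0$.*

*Proof.* If $t>0$, let $J$ consist of this matching together with $q$ non-edges that pair up the missed vertices. If $t=0$, let $J$ be the edge set of a triangle of $G$. In both cases $J$ and $G$ have the same vertices of odd degree.

To *reroute* a pair $ab\in J$, replace it by $az$ and $zb$. Here $z$ is a common neighbour of $a,b$ in $G$ that has not been used in this role before and is joined in $J$ to neither $a$ nor $b$. Rerouting increases $|J|$ by one, preserves all degree parities, and keeps the maximum degree of $J$ at most 4.

Reroute the $q$ non-edges, and then reroute at most two more pairs so that $|J|\equiv e\pmod3$. A suitable $z$ always exists, since at most $q+10\le n/2+10$ of the at least $0.92n$ common neighbours are excluded. Now $J\subseteq E(G)$, and Theorem B applies to $G-J$. Hence $\lambda\le|J|$, which is the required bound. ∎

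This determines $\lambda(K_n)$ for large $n$. The edges left by a maximum packing form a triangle-free graph with the same degree parities as $K_n$, and their number is congruent to $\binom n2$ modulo 3. For even $n$ we get $n/2\le\lambda\le n/2+2$. For odd $n$ we get $\lambda\in\{0,4,5\}$. The congruence then gives the classical values
$$\lambda(K_n)=\begin{cases} n/2,& n\equiv0,2\pmod 6,\\ n/2+1,& n\equiv4\pmod 6,\\ 0,& n\equiv1,3\pmod 6,\\ 4,& n\equiv5\pmod 6.\end{cases} \tag{4}$$
By (1) and (4), Theorem 1 will follow once we show that no large graph is bad.

**Lemma 4.** *Let $n$ be large, $\delta<0.96n$ and $h\le10^{-5}n^2$. Then $\lambda\le t/2+10^4h^{3/2}/n$.*

*Proof.* Let $U$ be the set of vertices of degree less than $0.98n$. Each has at least $n/100$ non-neighbours, so
$$1\le|U|\le200h/n\le n/500.$$
Peel the vertices of $U$ one after another, and call the resulting graph $G^*$.

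Each peeling creates at most $n/2$ non-edges, so there are never more than $101h$ non-edges. At every stage, therefore, independent sets have at most $1+\sqrt{202h}\le16\sqrt h$ vertices. In particular, the total number $D$ of loose edges is at most $16|U|\sqrt h$.

A surviving vertex loses at most two edges per peeling, so $\delta(G^*)\ge0.98n-2|U|\ge0.96n$. Removing triangles preserves degree parities, so $t(G^*)\le t+2D$. Apply Lemma 3 to $G^*$. The missed vertices are independent, so $q\le8\sqrt h$. Thus
$$\lambda(G)\le D+\lambda(G^*)\le \frac t2+2D+8\sqrt h+5\le\frac t2+45|U|\sqrt h .$$
The lemma follows from $|U|\le 200h/n$. ∎

**Proposition 5.** *For large $n$, every bad graph has $\delta<3n/5$.*

*Proof.* Suppose that $G$ is bad and $\delta\ge3n/5$. By (2), Lemma 2 and Theorem A,
$$h\le\lambda\le0.99h+o(n^2).$$
Since also $G\ne K_n$, we have $1\le h<10^{-8}n^2$ for large $n$.

If $\delta<0.96n$, Lemma 4 gives $\lambda<t/2+h\le\lfloor n/2\rfloor+h$, contrary to (2). So Lemma 3 applies. Together with (2), it gives $t>0$ and
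$$h+\lfloor n/2\rfloor\le\lambda\le t/2+q+2. \tag{5}$$
The $2q$ missed vertices are independent, so $2q\le0.04n$, and (5) gives $t\ge0.9n$. Then $G[S]$ has even order $t$ and minimum degree at least $t-0.04n\ge t/2$. By Dirac's theorem it has a perfect matching, so $q=0$.

Now (5) gives $h\in\{1,2\}$, so the complement of $G$ has two or four vertices of odd degree. If $n$ were odd, we would have $t\le4$. Hence $n$ is even and $t\le n-2$. By (5), $h=1$ and $\lambda=n/2+1$. But then
$$6\nu=2(e-\lambda)=(n-1)^2-5,$$
which is impossible modulo 3. ∎

## 4. Small minimum degree

**Lemma 6.** *Let $n$ be large, and let $G$ be a bad graph with $\delta<3n/5$. Peeling a vertex of minimum degree gives a bad graph $G'$ with $\pi(G')\ge\pi(G)-(n-1)$.*

*Proof.* Let $v$ be the vertex, $d=\delta$ its degree, $M$ the matching used, and $m=|M|$. The deleted triangles and loose edges cost $3m+2(d-2m)$, so
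$$\pi(G)\le\pi(G')+2d-m. \tag{6}$$
We claim that $2d-m\le n-1$. Suppose instead that $m\le2d-n$. We shall deduce that $G=T_n$.

Let $X=N(v)\setminus V(M)$. This set is independent, and $|X|=d-2m\ge2n-3d>n/5$, so $|X|\ge3$. For $x\in X$, let $B_x=N(x)\cap N(v)\subseteq V(M)$. Then
$$|B_x|\ge2d-n\ge m.$$
Let a prime denote taking partners in $M$. For distinct $x,y\in X$, the sets $B_x'$ and $B_y$ are disjoint, since otherwise $M$ has an augmenting path of length three. Both lie in the $2m$-element set $V(M)$. It follows that $m=2d-n$ and $B_y=V(M)\setminus B_x'$.

As $|X|\ge3$, all the sets $B_y$ are therefore equal to one $m$-element set $B$, and $B'=V(M)\setminus B$. There is no edge $a'b'$ inside $B'$, because $x\,a\,a'\,b'\,b\,y$ would be an augmenting path. So $I=X\cup B'$ is an independent set of size $d-m=n-d$. Since $\delta=d$, every vertex of $I$ is adjacent to all $d$ vertices of $W=V(G)\setminus I$.

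Label $W$ by $\mathbb Z_d$ and give each edge $ij$ of $G[W]$ the colour $i+j$. Each of the $d$ colour classes is a matching. Assign the $n-d\le d$ largest classes to distinct vertices of $I$. Joining each edge to its assigned vertex gives at least $\frac{n-d}{d}e(G[W])$ edge-disjoint triangles. By (1),
$$\pi(G)\le2d(n-d)-\frac{3n-5d}{d}\,e(G[W]).$$
Here $3n-5d>0$, while $\pi(G)\ge\lfloor n^2/2\rfloor\ge 2d(n-d)$. Hence $W$ is independent and $G=T_n$. This contradiction proves the claim.

By the claim and (6),
$$\pi(G')\ge\pi(G)-(n-1)\ge\lfloor(n-1)^2/2\rfloor.$$
It remains to exclude two graphs.

If $G'=K_{n-1}$, then $M$ is empty, so $d\le1$. By (4) and (6), $\pi(G)\le(n-1)^2/2+3$, and $G$ is not bad.

If $G'=T_{n-1}$, take a non-neighbour of $v$. It has the same degree in $G$ as in $G'$, so $d\le\lfloor n/2\rfloor$. Then (6) gives $\pi(G)\le\lfloor n^2/2\rfloor-m$, whence $m=0$. So $G$ is triangle-free and has $\pi(G)/2=\lfloor n^2/4\rfloor$ edges. By Mantel's theorem $G=T_n$, again a contradiction. ∎

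**Proof of Theorem 1.** Choose $N\ge2$ so that Proposition 5 and Lemma 6 hold for all orders at least $N$. Suppose that there is a bad graph of order $n\ge N^2$. By those two results, we can peel it down to a bad graph $G_0$ of order $N$.

The quantity $\pi(G)-|V(G)|^2/2$ is at least $-1/2$ at the start, and by Lemma 6 it increases by at least $1/2$ at each step. Therefore
$$\pi(G_0)\ge\frac{N^2-1}{2}+\frac{N^2-N}{2}>N(N-1).$$
This is impossible, since $\pi(G_0)\le2e(G_0)\le N(N-1)$. ∎

## 5. Other triangle costs

Define $\pi^\alpha$ like $\pi$, but with triangles of cost $\alpha$. Let $K_n^-$ and $K_n^=$ be $K_n$ with one edge and with two disjoint edges removed, respectively. The remaining theorem of [4] follows from the same lemmas.

**Theorem 7.** *Fix a real number $\alpha\ne3$ and let $n$ be sufficiently large. The $n$-vertex graphs maximizing $\pi^\alpha$ are exactly:*

- *$T_n$, if $\alpha<3$;*
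- *$K_n^=$, if $3<\alpha<4$ and $n\equiv1,3\pmod6$;*
- *$K_n$, $K_n^-$ and $K_n^=$, if $\alpha=4$ and $n\equiv1,3\pmod6$;*
- *$K_n$, in all other cases.*

*Proof.* If $\alpha<3$, then $\pi^\alpha\le\pi$, with equality for $T_n$, and $\pi^\alpha(K_n)=\alpha n^2/6+O(n)$. So Theorem 1 gives the result. If $\alpha\ge6$, then $\pi^\alpha=2e$ and the result is clear.

Let $3<\alpha<6$ and put $\beta=\alpha/(6-\alpha)>1$. Since
$$3\pi^\alpha=\alpha\binom n2+(6-\alpha)(\lambda-\beta h),$$
we must maximize $\lambda-\beta h$. Suppose that $G\ne K_n$ is a maximizer. Theorem 1 gives $\lambda\le h+n/2$, so
$$0\le\lambda(K_n)\le\lambda-\beta h\le n/2-(\beta-1)h.$$
Hence $h=O(n)$, and $n$ is odd by (4). So $G$ and its complement $\overline G$ have the same degree parities, and $t\le2h$. If $\delta<0.96n$, Lemma 4 gives $\lambda\le(1+o(1))h<\beta h$, a contradiction. Thus Lemma 3 applies.

If $h=1$, it gives $\lambda\le4$. We claim that if $h\ge2$, it gives $\lambda\le h+2$. When $t=0$, the graph $\overline G$ contains a cycle, so $h\ge3$ and the claim holds. When $t>0$, it suffices to show that $t+2q\le2h$.

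- For $q=0$ this is the inequality $t\le 2h$.
- For $q\ge2$, the $2q$ missed vertices have degree at least 3 in $\overline G$, so $2h\ge t+4q$.
- For $q=1$ it could fail only if $t=2h$. Then $\overline G$ is a matching with at least two edges, which forces $q=0$.

This proves the claim. In all cases $\lambda-\beta h<4$, so (4) gives $n\equiv1,3\pmod6$.

For these $n$, every graph satisfies $\lambda+h\equiv0\pmod3$ and $\lambda\ge t/2$. With Lemma 3, this determines $\lambda$ whenever $h\le2$:

| graph | $\lambda$ | $\lambda-\beta h$ |
|---|---|---|
| $K_n$ | $0$ | $0$ |
| $K_n^-$ | $2$ | $2-\beta$ |
| $K_n$ minus two adjacent edges | $1$ | $1-2\beta$ |
| $K_n^=$ | $4$ | $4-2\beta$ |

A maximizer cannot have $h\ge3$, since the claim would give $\lambda-\beta h\le2-(\beta-1)h<4-2\beta$. Finally, $2-\beta$ has the same sign as $4-\alpha$, so the table gives the stated maximizers. ∎
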